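\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}

\newcommand{\Sth}{S^3}
\newcommand{\Hth}{\mathbb{H}^3}
\newcommand{\PSLTC}{PSL(2,\mathbb{C})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Commensurable knot complements of bounded rank]{Commensurability classes contain finitely many knot complements of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A commensurability class of hyperbolic 3-manifolds contains only finitely many knot complements of bounded rank, and so only finitely many of bounded tunnel number or bridge number. No assumption is made about hidden symmetries. The rank of the knot group can be replaced by the least rank of a finite cover of the complement, or of a finite cover of the $k$-fold cyclic branched cover, for any fixed $k\geq 7$.
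\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Two hyperbolic knot complements in $\Sth$ are seldom commensurable. The most familiar way for this to happen is through a cyclic surgery, since one knot complement is covered by another exactly when it has a non-trivial cyclic filling (see \cite{GW}). The Cyclic Surgery Theorem \cite{CGLS} allows at most two of these. Hoffman \cite{Ho} used orbifold fillings of the Berge manifold to produce infinitely many commensurability classes with exactly three knot complements, and Mondal \cite{Mo} has since shown that no knot complement covering a hyperbolic one-cusped filling of that manifold has hidden symmetries. These examples attain the bound proposed by Reid and Walsh \cite[Conj 5.2]{RW}.

\begin{conj}
No commensurability class contains more than three hyperbolic knot complements.
\end{conj}

Boileau, Boyer, Cebanu and Walsh \cite{BBCW} proved this for knots without hidden symmetries. For a long time the only knots known to have hidden symmetries were the figure eight knot and the two dodecahedral knots (see \cite{AR}, \cite{NR}). DeBlois, Gharagozlou and Hoffman \cite{DGH} have now found four more. When there are hidden symmetries, the minimal orbifold in the class has a rigid cusp and cannot be Dehn filled, so the Cyclic Surgery Theorem does not count its knot covers. Apart from the arithmetic case \cite{Re}, I know of no published argument which shows that such a class contains only finitely many knot complements.

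This paper proves a finiteness theorem that applies to every class. The \emph{rank} of a group is the least number of elements that generate it.

\begin{thm}\label{mainthm}
Fix a commensurability class $\mathcal{C}$ of hyperbolic 3-manifolds and integers $r\geq 1$ and $k\geq 7$. All but finitely many of the knot complements $\Sth-K$ in $\mathcal{C}$ have the following properties.
\begin{enumerate}
\item Every finite index subgroup of $\pi_1(\Sth-K)$ has rank greater than $r$.
\item If $N$ is the $k$-fold cyclic cover of $\Sth$ branched over $K$, then every finite index subgroup of $\pi_1(N)$ has rank greater than $r$.
\end{enumerate}
\end{thm}

The group of a knot with tunnel number $t$ and bridge number $b$ has rank at most $\min\{t+1,b\}$. This gives the following.

\begin{cor}\label{maincor}
For each $t$, a commensurability class contains only finitely many complements of hyperbolic knots with tunnel number at most $t$, and only finitely many with bridge number at most $t$.
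\end{cor}

Theorem \ref{mainthm} falls short of the conjecture. The number of exceptions depends on $\mathcal{C}$, $r$ and $k$, the proof does not compute it, and families of knots whose ranks grow are not excluded. The theorem does show that such growth is the only way in which a class can contain infinitely many knot complements. The analogous statements are false for two component links, and for knots in homology spheres (see \S\ref{remarks}).

The closest earlier results concern subgroups of a fixed group. Maher \cite{Ma} showed that all but finitely many bounded genus covers of a closed hyperbolic 3-orbifold contain an embedded virtual fiber. Biringer and Souto \cite{BS} and Biringer \cite{Bi} obtained analogues for rank, and Weidmann and Weller \cite{WW} prove finiteness theorems for subgroups of bounded rank in relatively hyperbolic groups, including Kleinian groups. Their theory may well give another route to part (1). The groups in part (2) are not given as subgroups of one lattice, and here (1) is deduced from (2). The carrier graph argument that we use follows White \cite{Wh}, Souto \cite{So}, and Kapovich and Weidmann \cite{KW}. What is particular to knots is that the meridian is short. This lets us replace commensurable knot complements by closed branched covers with uniformly bounded geometry, and the covering symmetry then turns a degenerate end of a limit into a virtual fiber that contains a meridian.

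In \S\ref{prelim} we collect background material and prove two lemmas, one about virtual fibers in knot groups and one about symmetries of tame ends. In \S\ref{limits} we put metrics on the branched covers and study their limits. Theorem \ref{mainthm} is proved in \S\ref{mainproof}, and \S\ref{remarks} discusses its hypotheses.

\section{Preliminaries}\label{prelim}

\subsection{}\label{prelim_com}
All manifolds are orientable. Two finite volume hyperbolic 3-manifolds are \emph{commensurable} if they have a common finite sheeted cover. The figure eight knot is the only knot with arithmetic complement \cite{Re}, so we only need to consider a non-arithmetic class $\mathcal{C}$ that contains a knot complement. By a theorem of Margulis (see \cite{MR}), there is then a lattice $\Lambda\subset\PSLTC$, the commensurator, such that every manifold in $\mathcal{C}$ is homeomorphic to $\Hth/\Gamma$ for a finite index subgroup $\Gamma\subset\Lambda$. We fix $\Lambda$ for the rest of the paper. The orbifold $\Hth/\Lambda$ has one cusp.

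We call a finite index subgroup $\Gamma\subset\Lambda$ a \emph{knot group} if it is torsion free and $\Hth/\Gamma$ is a knot complement in $\Sth$. Since $\Lambda$ is finitely generated, it has finitely many subgroups of each index. Thus the index tends to infinity along any sequence of distinct knot groups.

\subsection{}\label{prelim_cusps}
The maximal cusp of $\Hth/\Lambda$ lifts to a family of horoballs, each of which is tangent to another. Every parabolic element of $\Lambda$ therefore translates its horosphere by a distance of at least $1$. We call this translation distance the \emph{length} of the parabolic. Shrinking the horoballs slightly, we obtain a $\Lambda$-invariant family $\cH$ of open horoballs with disjoint closures, for which every parabolic has length greater than $2\pi/7$. Let $\Omega$ be the complement in $\Hth$ of their union. Then $\Omega/\Lambda$ is compact.

\begin{prop}\label{prop_meridian}
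Let $\Gamma_n$ be a sequence of distinct knot groups. After passing to a subsequence, the meridians of all the $\Gamma_n$ have the same length $\ell$. Furthermore, the least length of a parabolic in $\Gamma_n$ that is not a power of a meridian tends to infinity.
\end{prop}

\begin{proof}
The 3-sphere has no metric of negative curvature, so the $2\pi$-Theorem of Gromov and Thurston \cite{BH} shows that a meridian has length at most $2\pi$. Parabolics of $\Lambda$ have only finitely many lengths below this bound. The area $A_n$ of the torus $\partial(\Omega/\Gamma_n)$ is proportional to $[\Lambda:\Gamma_n]$, and a parabolic that is not a power of a meridian has length at least $A_n/\ell$.
\end{proof}

\subsection{}\label{prelim_ends}
We need two consequences of the Tameness Theorem \cite{Ag}, \cite{CG} and the Covering Theorem of Thurston and Canary \cite{Ca}. Both theorems hold in pinched negative curvature, and they are stated in that generality in \cite{BS}. A group of isometries of a simply connected, negatively curved manifold is \emph{convex cocompact} if it acts properly and cocompactly on a non-empty closed convex subset.

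\begin{thm}\label{covering}\
\begin{enumerate}
\item Let $H\subset\Lambda$ be a finitely generated, torsion free subgroup of infinite index that is not geometrically finite. Then there is a finite index subgroup $\Lambda'\subset\Lambda$ and an epimorphism $\psi:\Lambda'\to\Z$ whose kernel is a finite index subgroup of $H$.
\item Let $N$ be a complete, non-compact 3-manifold with pinched negative curvature and with injectivity radius bounded away from zero. If some finitely generated subgroup of $\pi_1(N)$ is not convex cocompact, then an end of $N$ has a neighborhood diffeomorphic to $\Sigma\times[0,\infty)$, where $\Sigma$ is a closed surface of positive genus.
\end{enumerate}
\end{thm}

In (2), the cover corresponding to the subgroup has a degenerate end. Since $N$ is not closed, a product neighborhood of that end finitely covers a product neighborhood of an end of $N$.

\begin{lem}\label{fiberLemma}
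Let $H$ be as in Theorem \ref{covering}(1), and let $\mu\in H$ be parabolic. Only finitely many knot groups contain $H$ and have $\mu$ as a meridian.
\end{lem}

\begin{proof}
Let $S=\ker\psi$. Since $\Lambda'$ normalizes $S$, there are finitely many conjugates $S'$ of $S$ in $\Lambda$. If $S'\cap\Lambda'\not\subset S$, then $\langle S,S'\rangle$ contains both $\ker\psi$ and an element of $\Lambda'$ on which $\psi$ is non-zero. It then has finite index in $\Lambda$, and so it lies in only finitely many subgroups of $\Lambda$. Hence all but finitely many of the knot groups $\Gamma\supset H$ satisfy
$$g^{-1}Sg\cap\Lambda'\subset S\quad\text{for all }g\in\Gamma.$$
We show that $\mu$ is not a meridian of any such $\Gamma$.

The displayed inclusion says that $gSg^{-1}$ contains $S\cap g\Lambda'g^{-1}$, which has finite index in $S$. The intersection $S_0$ of the finitely many groups $gSg^{-1}$, $g\in\Gamma$, therefore has finite index in $S$, and it is normal in $\Gamma$. Since $(\Gamma\cap\Lambda')/S$ is infinite cyclic, $\Gamma/S_0$ is virtually infinite cyclic. It follows that $\Gamma/S_0$ maps onto $\Z$ or onto the infinite dihedral group. The second is impossible, because $\Gamma$ has cyclic abelianization. So there is an epimorphism $\Gamma\to\Z$ that kills $S_0$. Some power of $\mu$ lies in $S_0$, so this epimorphism kills $\mu$. Therefore $\mu$ does not normally generate $\Gamma$, and it is not a meridian.
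\end{proof}

\subsection{}\label{prelim_equivariant}
The next lemma adapts a theorem of Meeks and Scott to an end.

\begin{lem}\label{productLemma}
Let $N$ be a connected 3-manifold, and suppose that an end of $N$ has a neighborhood $U=\Sigma\times[0,\infty)$, where $\Sigma$ is a closed surface of genus $g\geq1$. Let $\sigma$ be a diffeomorphism of finite order that preserves this end. Then the end has an invariant neighborhood homeomorphic to $\Sigma\times[0,\infty)$, on which $\sigma$ acts as $\sigma_0\times\mathrm{id}$ for a finite order diffeomorphism $\sigma_0$ of $\Sigma$.
\end{lem}

\begin{proof}
Write $\Sigma_t=\Sigma\times\{t\}$, and call a connected surface in $U$ \emph{level} if it has genus $g$ and separates $\Sigma_0$ from the end. A level surface projects to $\Sigma$ with degree one. It is therefore incompressible, and by \cite{Wa} it is isotopic to a surface $\Sigma_t$ in any product $\Sigma\times(a,b)$ that contains it. We first find invariant level surfaces arbitrarily far out in the end.

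Let $C$ be an invariant, compact, connected 3-dimensional submanifold whose interior contains $\Sigma_0$. We can take $C$ as large as we like. Let $E\subset U$ be the component of $N-C$ that is a neighborhood of the end. It is invariant. Choose $a<t<b$ so that $\Sigma\times[a,\infty)\subset E$ and all the surfaces $\sigma^i(\Sigma_t)$ lie in $P=\Sigma\times(a,b)$. Each of them separates $C$ from the end. So they are level, and they are isotopic to one another in $P$.

Choose a second submanifold $C'$ of the same kind, whose interior contains $C$ and $\overline{P}$, and define $E'$ in the same way as $E$. Let $W$ be the component of $\overline{E}-E'$ that contains $P$. It is a compact invariant submanifold of $U$. A sphere in the interior of $W$ bounds a ball in the interior of $U$. This ball misses the connected sets $N-\overline{E}$ and $E'$, since the first contains $\Sigma_0$ and the second is not relatively compact. Thus $W$ is irreducible.

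Give $W$ an invariant metric with convex boundary, and let $F$ be a least area surface in $W$ homotopic to $\Sigma_t$ (see \cite{SY}). Each $\sigma^i(F)$ is also a least area surface homotopic to $\Sigma_t$. By \cite{FHS}, these surfaces are embedded, and any two of them are equal or disjoint. Here the alternative in \cite{FHS} that $F$ double covers a one-sided surface does not occur, because $[F]$ generates $H_2(U;\Z/2\Z)$. The surfaces $\sigma^i(F)$ are linearly ordered by the way in which they separate $C$ from the end, and $\sigma$ preserves this order. Hence $\sigma(F)=F$.

We obtain disjoint invariant level surfaces $F_1,F_2,\dots$ that exit the end in order. Consecutive surfaces cobound a product, and $\sigma$ preserves both of its boundary components. By \cite[Thm 8.1]{MS}, the action on this product is conjugate to a product action. Stacking these products proves the lemma.
\end{proof}

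\section{Limits of Branched Covers}\label{limits}

In this section, $k\geq 7$ is fixed and $\Gamma_n$ is a sequence of knot groups with $[\Lambda:\Gamma_n]\to\infty$ that satisfies the conclusion of Proposition \ref{prop_meridian}. Let $\phi_n:\Gamma_n\to\Z/k\Z$ send a meridian to $1$, and let $N_n$ be the corresponding cyclic branched cover of $\Sth$.

\subsection{}\label{metric}
Let $B\in\cH$, and let $\mu_B$ be a parabolic of length $\ell$ that preserves $B$. Since $k\ell>2\pi$, the proof of the $2\pi$-Theorem \cite{BH} gives a smooth metric of negative curvature on $\cT=D^2\times\R$ with two properties. It is invariant under rotations of $D^2$ and translations of $\R$, and near $\partial\cT$ it is isometric to a collar of the boundary of $\overline{B}/\langle\mu_B^k\rangle$. We fix one such metric. Every translation of the flat annulus $\partial\cT$ extends to an isometry of $\cT$.

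The manifold $N_n$ is obtained from $\Omega/\ker\phi_n$ by attaching the quotient of $\cT$ by the isometry that extends the longitude. This gives it a Riemannian metric. The sectional curvatures lie between two negative constants that do not depend on $n$, and $\mathrm{vol}(N_n)\to\infty$. Since $\Omega/\Lambda$ is compact, there is a constant $D$ such that every point of $N_n$ is within $D$ of the branch locus, and within $D$ of $\Omega/\ker\phi_n$.

Let $x_n\in N_n$ be any sequence of points, and fix $o\in\Omega$. After conjugating each pair $(\Gamma_n,\phi_n)$ in $\Lambda$, we may assume that $x_n$ is a bounded distance from the image of $o$. The group $\Lambda$ is countable. So we can pass to a subsequence along which each $\gamma\in\Lambda$ either lies in no $\Gamma_n$ for large $n$, or lies in every $\Gamma_n$ for large $n$ with $\phi_n(\gamma)$ constant. The elements of the second kind form a torsion free group $\Gamma_\infty$, with a homomorphism $\phi_\infty:\Gamma_\infty\to\Z/k\Z$.

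Only finitely many parabolics of length $\ell$ preserve a given $B\in\cH$. By Proposition \ref{prop_meridian}, the stabilizer of $B$ in $\Gamma_\infty$ is therefore infinite cyclic. Its generator $\mu_B$ is a meridian of $\Gamma_n$ for large $n$, and $\phi_\infty(\mu_B)=\pm1$. Attach a copy of $\cT$ to each boundary component of $\Omega/\ker\phi_\infty$. We call the resulting manifold $N_\infty$ a \emph{limit} of the $N_n$. It is complete and non-compact, and it has pinched negative curvature.

A compact part of $\Omega/\ker\phi_\infty$ depends on only finitely many elements of $\Lambda$, and the tubes are attached in the same way in $N_n$ and in $N_\infty$. Hence:
\begin{equation}\label{exact}
\text{\emph{for each $R$ and all large $n$, the $R$-balls about $o$ in $N_n$ and $N_\infty$ are isometric.}}
\end{equation}
In particular, the injectivity radius of $N_n$ at $x_n$ cannot tend to zero. Since the $x_n$ were arbitrary, there is an $\epsilon>0$ which bounds from below the injectivity radii of all the $N_n$, and so of all their limits.

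\subsection{}
The following is the point at which we use that the manifolds $\Hth/\Gamma_n$ are commensurable knot complements, beyond the bound on their local geometry.

\begin{prop}\label{prop_cc}
If $N_\infty$ is a limit of the $N_n$, then every finitely generated subgroup of $\pi_1(N_\infty)$ is convex cocompact.
\end{prop}

\begin{proof}
Assume not. By Theorem \ref{covering}(2), an end of $N_\infty$ has a product neighborhood. The deck group of $\Omega/\ker\phi_\infty\to\Omega/\Gamma_\infty$ extends to a cyclic group $\langle\sigma\rangle$ of isometries of $N_\infty$. It fixes the union $\cB$ of the cores of the tubes, and it acts freely elsewhere. There is a homeomorphism
$$(N_\infty-\cB)/\langle\sigma\rangle\cong\Hth/\Gamma_\infty$$
which is the identity on $\Omega/\Gamma_\infty$.

Every point of $N_\infty$ is within $D$ of $\cB$. Thus $\sigma$ moves points a distance of at most $2D$, and so it preserves every end. By Lemma \ref{productLemma}, our end has an invariant neighborhood $U\cong\Sigma\times[0,\infty)$ on which the action is a product. The set $\cB\cap U$ is then a finite union of vertical rays. So the image $V$ of $U-\cB$ in $\Hth/\Gamma_\infty$ is the product of $[0,\infty)$ with a surface of finite type. Let $\widetilde{V}\subset\Hth$ be a component of the preimage of $V$, and let $H\subset\Gamma_\infty$ be its stabilizer. This group is the image of $\pi_1(V)$, so it is finitely generated. It has infinite index in $\Lambda$, because $\Gamma_\infty$ has no parabolic subgroup of rank two.

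We claim that $H$ contains a meridian $\mu_B$ and is not geometrically finite. Since $\Omega/\Lambda$ is compact, there is a constant $D'$ with the following property. Each $y\in\Omega$ can be joined to the boundaries of two distinct horoballs $B,B'\in\cH$ by paths in $\Omega$ of length at most $D'$, in such a way that the geodesic between the centers of $B$ and $B'$ has a point in $\Omega$ within $D'$ of $y$.

Choose points of $U\cap(\Omega/\ker\phi_\infty)$ that exit the end, and lift their images in $V$ to points $y_j\in\widetilde{V}\cap\Omega$. Let $B_j$ and $B_j'$ be horoballs as above for $y_j$. The elements $\mu_{B_j}$ and $\mu_{B_j'}$ are represented by loops in $\Omega/\Gamma_\infty$ of length at most $2D'+\ell$, based at the image of $y_j$. For large $j$ these loops lie in $V$, so both elements belong to $H$. The geodesic between their fixed points then lies in the convex hull $C(H)$ of the limit set of $H$. Therefore $y_j$ is within $D'$ of $C(H)\cap\Omega$.

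If $H$ were geometrically finite, then $(C(H)\cap\Omega)/H$ would be compact, and the images of the $y_j$ would stay in a compact subset of $\Hth/\Gamma_\infty$. However, they leave every compact subset of the closed set $\Omega/\Gamma_\infty$. This proves the claim.

Since $H$ is finitely generated, it lies in $\Gamma_n$ for all large $n$. Also $\mu_B$ is a meridian of $\Gamma_n$ for all large $n$. The indices $[\Lambda:\Gamma_n]$ are unbounded, so this contradicts Lemma \ref{fiberLemma}.
\end{proof}

\section{Proof of the Main Theorem}\label{mainproof}

In this section, $(x\cdot y)_z=\frac12\bigl(d(x,z)+d(y,z)-d(x,y)\bigr)$ is the Gromov product. The universal covers $\widetilde{N}_n$ of the manifolds in \S\ref{limits} have a common negative upper curvature bound. So there is one constant $\delta$ such that, in each of them, geodesic triangles are $\delta$-thin and
\begin{equation}\label{hyp}
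(x\cdot y)_w\geq\min\{(x\cdot z)_w,(z\cdot y)_w\}-\delta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\Gamma$ be a knot group, and let $\Delta\subset\Gamma$ be a finite index subgroup of rank at most $r$. The intersection of $\Delta$ with the kernel of $\Gamma\to\Z/k\Z$ has rank at most $kr$, and it maps onto a finite index subgroup of the group of the branched cover. Thus (1) follows from (2), applied with $kr$ in place of $r$.

Suppose that (2) fails. Then there are $\Gamma_n$ and $N_n$ as in \S\ref{limits}, and finite index subgroups $\Delta_n\subset\pi_1(N_n)$ of rank at most $r$. Put $N_n'=\widetilde{N}_n/\Delta_n$. We will show that, along a subsequence, the closed manifolds $N_n'$ have bounded diameter. Their curvatures are uniformly bounded and their volumes tend to infinity, so this is a contradiction. Below we pass to subsequences freely, $n$ is large, and constants do not depend on $n$.

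A \emph{carrier graph} is a $\pi_1$-surjective map $f:X\to N_n'$, where $X$ is a finite connected graph with first Betti number at most $r$. Its length is the sum of the lengths of the images of its edges. Choose a carrier graph $f_n$ whose length is within $1$ of the infimum. After pruning trees, erasing vertices of valence two and straightening edges, we may assume that every vertex has valence at least three and every edge maps to a geodesic segment, possibly a point. There are then at most $3r$ edges. So we may assume that $X$ does not depend on $n$, and that the length of each edge either stays bounded or tends to infinity. We call edges of the second kind \emph{long}. Let $Z\subset X$ be the union of the vertices and the edges that are not long.

Let $\widehat{X}$ be the cover of $X$ corresponding to the kernel of $(f_n)_*$. It is connected, $\Delta_n$ acts freely on it, and $f_n$ lifts to an equivariant map $\hat{f}:\widehat{X}\to\widetilde{N}_n$. By a \emph{piece} we mean a component of the preimage of $Z$ in $\widehat{X}$.

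\medskip
\emph{Step 1. There is a constant $C_0$ with the following property. For each piece $\widehat{Y}$, there is a closed convex set $Q\subset\widetilde{N}_n$ that contains $\hat{f}(\widehat{Y})$ and is invariant under the stabilizer of $\widehat{Y}$, such that each point of $Q$ is within $C_0$ of the image of a vertex of $\widehat{Y}$.}

\smallskip
Let $Y$ be the component of $Z$ covered by $\widehat{Y}$. Project $f_n(Y)$ to $N_n$, and take a limit $N_\infty$ based at a point of the image. The lengths of the maps $Y\to N_n$ are bounded. By \eqref{exact} we may regard them as maps to $N_\infty$, and we may assume that they converge uniformly to a map $f_\infty$. For large $n$ they are homotopic to $f_\infty$ by homotopies with short tracks.

By Proposition \ref{prop_cc}, the group $G=(f_\infty)_*\pi_1(Y)$ is convex cocompact. Metric neighborhoods of convex sets are convex. So $G$ acts cocompactly on a closed convex set $Q_\infty\subset\widetilde{N}_\infty$ that contains the $1$-neighborhood of the $G$-invariant lift of $f_\infty(Y)$. A neighborhood of the compact set $Q_\infty/G$ maps to a bounded part of $N_\infty$ by a local isometry. By \eqref{exact}, it also maps to $N_n$ by a local isometry.

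The lift $Q_\infty\to\widetilde{N}_n$ of this map takes geodesics to geodesics. Hence it is an isometric embedding with convex image. It is equivariant with respect to a homomorphism from $G$ onto the stabilizer of a piece that covers $Y$. Its image has the required properties for that piece, with a constant that depends only on $Q_\infty$ and the edge lengths of $Y$. Translating by $\Delta_n$ deals with the other pieces over $Y$. Since $Z$ has finitely many components, this completes Step 1.

\medskip
Consider an oriented edge of $\widehat{X}$ that covers a long edge and starts at the piece $\widehat{Y}$. We write $e(t)$, $0\leq t\leq|e|$, for its image in $\widetilde{N}_n$, parametrized by arc length.

\medskip
\emph{Step 2. With $C_1=C_0+1$, we have $d(e(t),Q)\geq t-C_1$.}

\smallskip
Let $q$ be the image of a vertex of $\widehat{Y}$. Slide the initial point of the edge through $Y$, along the projection of a path in $\widehat{Y}$ to this vertex. Then replace the path from $q$ to $e(t)$ by a geodesic. The result is again a carrier graph, and its length is smaller by $t-d(q,e(t))$. By the choice of $f_n$, this gives $d(q,e(t))\geq t-1$. Now apply Step 1.

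\medskip
\emph{Step 3. There is a constant $C_2$ with the following property. Let $e$ and $e'$ come from distinct oriented long edges of $\widehat{X}$ that start at the same piece, and let $m$ and $m'$ be their midpoints. Then $(m\cdot m')_{e(0)}<C_2$.}

\smallskip
Fix a constant $T>C_1+2\delta$, and suppose that $(m\cdot m')_{e(0)}\geq T$. We find an upper bound for $T$. The point $e(T)$ is within $\delta$ of the geodesic $[e(0),m']$, and so within $2\delta$ of $[e(0),e'(0)]\cup[e'(0),m']$. The first of these segments lies in $Q$. By Step 2, there is therefore a $T'$ with
$$d(e(T),e'(T'))\leq 2\delta .$$
Step 2, applied to both $e$ and $e'$, also shows that $|T-T'|\leq C_1+2\delta$.

Assume first that $e$ and $e'$ cover different oriented edges of $X$. These may be the two orientations of one edge. Even then the segments $e(0,T]$ and $e'(0,T']$ project to disjoint parts of $X$, because the edge is long. Slide the initial point of $e$ through $Y$ and then along $e'[0,T']$. Replace the resulting path from $e'(T')$ to $e(T)$ by a geodesic. This gives a carrier graph that is shorter by at least $T-2\delta$. Hence $T\leq2\delta+1$, contrary to our choice of $T$.

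Otherwise $e'=he$ for a non-trivial element $h$ of the stabilizer of the piece. This element moves $e(T)$ a distance of at most $C_1+4\delta$, and its translation length is at least $2\epsilon$. So $e(T)$ is within a distance $R$ of the axis of $h$, where $R$ depends only on $C_1+4\delta$, on $\epsilon$ and on the upper curvature bound. The axis lies in the closed, convex, $h$-invariant set $Q$. By Step 2, $T\leq R+C_1$. Thus any $C_2>R+C_1+2\delta$ will do.

\medskip
\emph{Step 4. The graph $\mathcal{G}$ obtained from $\widehat{X}$ by collapsing each piece to a point is a tree.}

\smallskip
Let $e_0,e_1,e_2,\dots$ be an edge path in $\mathcal{G}$ without backtracking. Let $p_j$, $q_j$ and $m_j$ be the images in $\widetilde{N}_n$ of the initial point, the terminal point and the midpoint of $e_j$. Step 3 and the identity $(x\cdot p)_m+(x\cdot m)_p=d(m,p)$ give
$$(m_{j-1}\cdot p_j)_{m_j}>\tfrac12|e_j|-C_2,\qquad (m_{j+1}\cdot q_j)_{m_j}>\tfrac12|e_j|-C_2.$$
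The right hand sides tend to infinity with $n$. In particular, we may assume that $d(m_j,m_{j+1})>10\delta$ for all $j$. Since $(p_j\cdot q_j)_{m_j}=0$, two applications of \eqref{hyp} give
$$(m_{j-1}\cdot m_{j+1})_{m_j}\leq2\delta .$$
It follows by induction that $(m_0\cdot m_{j+1})_{m_j}\leq3\delta$. Indeed, the inductive hypothesis gives
$$(m_0\cdot m_{j-1})_{m_j}=d(m_{j-1},m_j)-(m_0\cdot m_j)_{m_{j-1}}>7\delta,$$
and \eqref{hyp} then applies. Hence $d(m_0,m_{j+1})>d(m_0,m_j)+4\delta$ for every $j$, and the path never returns to $e_0$. So the connected graph $\mathcal{G}$ has no cycles.

\medskip
The group $\Delta_n$ acts on the tree $\mathcal{G}$ without inversions and with trivial edge stabilizers. It is the fundamental group of a closed aspherical 3-manifold, so it is neither infinite cyclic nor a non-trivial free product. It therefore fixes a vertex of $\mathcal{G}$. In other words, it stabilizes a piece $\widehat{Y}$.

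The set $Q$ of Step 1 is now closed, convex and $\Delta_n$-invariant. Since $\Delta_n$ is cocompact, its limit set is the whole sphere at infinity, and so $Q=\widetilde{N}_n$. Thus every point of $N_n'$ is within $C_0$ of $f_n(Y)$, which is connected and has bounded length. The manifolds $N_n'$ have bounded diameter, and the proof is complete.
\end{proof}

\section{Remarks}\label{remarks}

The ambient manifold $\Sth$ was used to bound the length of the meridian, and to know that the meridian normally generates the knot group. A condition on homology alone is not enough. The knot $8_{20}$ is hyperbolic and fibered of genus two, and its Alexander polynomial is $(t^2-t+1)^2$. When $n$ is prime to $6$, the $n$-fold cyclic cover of its complement is the complement of a knot in an integral homology sphere. These covers are commensurable, their volumes are distinct, and their groups have rank at most five.

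The theorem also fails for links. Let $\beta$ be a pseudo-Anosov braid on $b$ strands whose closure is a knot. For $n$ prime to $b$, the closure of $\beta^n$ together with its axis is a two component link. The complements of these links are cyclic covers of a single hyperbolic manifold, and their groups have rank at most $b+1$. In both families, the rank stays bounded because all the groups contain one fiber group. Lemma \ref{fiberLemma} is the step that rules this out for knots in $\Sth$.

Finally, one would like a bound in Corollary \ref{maincor} that depends only on $t$. The proof above uses the fixed orbifold $\Hth/\Lambda$ in two ways. It gives a lower bound for the injectivity radii of the branched covers, and it forces every end of a limit to contain part of the branch locus. Both properties can fail when the commensurability class varies, and I have not been able to remove this dependence.

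\end{document}
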